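\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sT}{\mathscr{T}}
\DeclareMathOperator{\Log}{Log}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Complex Tropical Currents, Extremality, and Haar Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Babaee attached a closed current of bidimension $(p,p)$ on $(\CC^*)^n$ to every tropical $p$-cycle $V\subset\RR^n$, and gave local conditions on $V$ under which this current is strongly extremal. We give a short, self-contained proof of his theorem. A closed current of order zero supported on $\Log^{-1}(V)$ is shown to be a balanced weighting of $V$ by measures on the torus $(\RR/\ZZ)^n$, and extremality then follows from the uniqueness of Haar measure. The proof uses neither Fourier analysis nor the support theorems for normal currents. It also yields the more general criterion of Babaee and Huh.
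\end{abstract}

\section{Introduction}

A positive closed current is extremal when it can be split into positive closed summands only by taking multiples of itself. Irreducible analytic sets give such currents, as Lelong proved in \cite{Lelong}, and he asked whether there are others. Demailly \cite{DemEx} answered with $dd^c\log\max\{|z_0|,|z_1|,|z_2|\}$ on $\mathbb{CP}^2$, whose support lies over a tropical line. Babaee \cite{Bab} extended this example to all dimensions by associating a \textbf{tropical current} $\sT_n^p(V)$ on $(\CC^*)^n$ to each tropical $p$-cycle $V\subset\RR^n$. His main theorem says that $\sT_n^p(V)$ is closed and that, under combinatorial conditions on $V$, its support determines it up to a scalar among closed currents of order zero. Babaee and Huh \cite{BH} generalized the theorem and used it to disprove a strong form of the Hodge conjecture for positive currents.

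The proofs in \cite{Bab} and \cite{BH}, which are the ones known to us, follow the same plan. The two support theorems of \cite[III.2]{Dembook} express a competing current, over each $p$-cell, as an average of complex leaves against a transverse measure. This measure lives on an $(n-p)$-dimensional torus that changes from cell to cell. The measures of adjacent cells are then compared through their Fourier coefficients, with the zero and non-zero frequencies treated separately.

We also work cell by cell, but we put all the measures on the same torus $G=(\RR/\ZZ)^n$, where they can simply be added. The measure $\mu_P$ of a cell $P$ is invariant in the directions of $P$, and closedness becomes the usual balancing condition with $\mu_P$ in place of the weight $m_P$. If $V$ can be balanced in only one way, then $\mu_P=m_P\,\mu$ for a single measure $\mu$. This measure is invariant in the directions of all the cells, so it is a multiple of Haar measure. The argument treats all $p$ and all cells at once, and one boundary computation gives both closedness and extremality. Its tools are dominated convergence, the divergence theorem, and the fact that a distribution with zero gradient is constant.

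Two ingredients have clear antecedents. Lemma \ref{tangent}, which replaces both support theorems, is a case of the known tangency of normal currents to level sets (compare \cite[4.1.15]{Fed}, \cite{AM}), combined with the splitting $df=\partial f+\bar\partial f$ as in \cite[III.2]{Dembook}. We prove it in a few lines. For Haar measure, Lemma \ref{boundary} is the complex form of the Stokes computation relating balancing to closedness of supercurrents \cite{Lagerberg,Gubler}; see \cite{BGJK} for the passage between the two settings. For general measures it replaces the relations between Fourier coefficients in \cite{Bab,BH}.

Sections 2 and 3 contain what we need about currents and tropical cycles. In Section 4 we recall the construction of $\sT_n^p(V)$, and state and prove the theorem.

\section{Currents}

Fix $1\le p\le n$. Let $G=(\RR/\ZZ)^n$, with Haar probability measure $d\theta$. We identify $X=(\CC^*)^n$ with $\RR^n\times G$ by
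$$
z_j=\exp(x_j+2\pi i\,\theta_j),
$$
so that $\Log(z)=(\log|z_1|,\dots,\log|z_n|)$ is the projection to $\RR^n$. Every tangent space is then $E=\RR^n\oplus\RR^n$, with a constant complex structure. For $w\in\RR^n$ put $w'=(w,0)$ and $w''=(0,w)$. A subscript $\CC$ denotes complexification.

A current $T$ of \textbf{order zero} and dimension $2p$ is a Radon measure on $X$ with values in $\bigwedge^{2p}E_\CC$. It has bidimension $(p,p)$ when its value $T(A)$ is of type $(p,p)$ for every relatively compact Borel set $A$. It is \textbf{closed} if $\langle T,d\eta\rangle=0$ for all test forms $\eta$ of degree $2p-1$, and \textbf{normal} if $dT$ also has order zero.

\begin{definition}[\cite{Bab}]
A closed current $T$ of order zero and bidimension $(p,p)$ is \textbf{strongly extremal} if every such current with the same support as $T$ is proportional to $T$.
\end{definition}

\begin{lemma}\label{tangent}
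Let $T$ be a closed current of order zero and bidimension $(p,p)$ on $X$. Let $H\subset\RR^n$ be a linear subspace and $a\in\RR^n$. Then
$$
T(A)\in{\textstyle\bigwedge^{2p}}(H\oplus H)_\CC
$$
for every relatively compact Borel set $A\subset(a+H)\times G$.
\end{lemma}

\begin{proof}
Let $\ell$ be a real linear form vanishing on $H$, and put $f=\ell(x-a)$. For a test form $\eta$ of degree $2p-1$ and $\varepsilon>0$, closedness applied to $\varepsilon\arctan(f/\varepsilon)\,\eta$ gives
$$
\varepsilon\,\big\langle T,\arctan(f/\varepsilon)\,d\eta\big\rangle
+\Big\langle T,\frac{\varepsilon^2}{\varepsilon^2+f^2}\,df\wedge\eta\Big\rangle=0 .
$$
Letting $\varepsilon\to0$, we get $\langle \mathbf 1_{\{f=0\}}T,df\wedge\eta\rangle=0$ by dominated convergence. Hence the contraction of $T(A)$ with the constant form $df=\ell(dx)$ is zero. The contractions of $T(A)$ with $\partial f$ and with $\bar\partial f$ have different types, so both are zero, and so is the contraction with $\partial f-\bar\partial f=2\pi i\,\ell(d\theta)$. As $\ell$ varies, the forms $\ell(dx)$ and $\ell(d\theta)$ span the annihilator of $H\oplus H$. Expanding $T(A)$ in a basis of $E$ that extends a basis of $H\oplus H$ gives the claim.
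\end{proof}

\section{Tropical cycles}

Let $V$ be a finite rational polyhedral complex of pure dimension $p$ in $\RR^n$; we also write $V$ for the union of its cells. The letter $P$ always denotes a $p$-cell, and $W$ a $(p-1)$-cell, called a \textbf{facet}. We write $W\prec P$ when $W$ is a face of $P$.

For any cell $Q$, let $Q^\circ$ be its relative interior and $H_Q$ the linear space parallel to it. Let $\lambda_Q$ be the Lebesgue measure on $Q$ normalized by the lattice $H_Q\cap\ZZ^n$ (the unit mass if $Q$ is a point). For $W\prec P$, choose a vector $v_{P/W}$ that points from $W$ into $P$ and completes a basis of $H_W\cap\ZZ^n$ to a basis of $H_P\cap\ZZ^n$. It is unique modulo $H_W$. A family of complex numbers $(c_P)$ is \textbf{balanced} if
$$
\sum_{P\succ W}c_P\,v_{P/W}\in (H_W)_\CC\qquad\text{for every facet }W .
$$
A \textbf{tropical $p$-cycle} is a complex $V$ together with a balanced family of non-zero integers $(m_P)$.

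\begin{definition}[\cite{Bab}]\label{def-extremal}
A tropical $p$-cycle $V$ is \textbf{strongly extremal} if
\begin{enumerate}
\item any two $p$-cells are joined by a chain of $p$-cells in which consecutive ones share a facet;
\item every facet $W$ lies in exactly $n-p+2$ cells $P$;
\item for every $W$, each proper subfamily of $(v_{P/W})_{P\succ W}$ is linearly independent in $\RR^n/H_W$.
\end{enumerate}
\end{definition}

As is implicit in \cite{Bab}, we exclude a complex whose only cell is an affine plane of dimension $p<n$. There the conditions are vacuous and the current is not strongly extremal (see Corollary \ref{criterion}). Thus a strongly extremal cycle has a facet, unless its only cell is $\RR^n$.

\begin{lemma}\label{comb}
If $V$ is strongly extremal, then
\begin{itemize}
\item[\rm(a)] every balanced family is a multiple of $(m_P)$;
\item[\rm(b)] the spaces $H_P$ together span $\RR^n$.
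\end{itemize}
\end{lemma}

\begin{proof}
Both claims are clear if the only cell is $\RR^n$. Otherwise, at each facet $W$, any $n-p+1$ of the $n-p+2$ vectors $v_{P/W}$ form a basis of $\RR^n/H_W$. This gives (b). It also shows that the complex linear relations among these vectors modulo $H_W$ form a line, necessarily the one through $(m_P)_{P\succ W}$. So if $(c_P)$ is balanced, then $c_P/m_P$ is the same for all $P\succ W$, and condition 1 gives (a).
\end{proof}

\section{Tropical currents}

We recall the construction of \cite{Bab}. Given $P$, choose $a\in P$ and a basis $w_1,\dots,w_n$ of $\ZZ^n$ whose first $p$ vectors generate $H_P\cap\ZZ^n$. For $s_{p+1},\dots,s_n\in\RR/\ZZ$, let $\Delta_P(s_{p+1},\dots,s_n)$ be the image of the embedding
$$
(\CC^*)^p\ni\tau\longmapsto
e^{a}\,\tau_1^{w_1}\cdots\tau_p^{w_p}\,e^{2\pi i s_{p+1}w_{p+1}}\cdots e^{2\pi i s_nw_n}\in X,
$$
where all operations are taken coordinate by coordinate.

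\begin{definition}
The \textbf{tropical current} of a tropical $p$-cycle $V$ is $\sT_n^p(V)=\sum_P m_P\,\sT_P$, where
$$
\sT_P=\mathbf 1_{\Log^{-1}(P^\circ)}\int_{(\RR/\ZZ)^{n-p}}\big[\Delta_P(s_{p+1},\dots,s_n)\big]\,ds_{p+1}\cdots ds_n .
$$
\end{definition}

\begin{theorem}[{\cite[Theorem 4.8]{Bab}}]\label{main}
For every tropical $p$-cycle $V\subset\RR^n$, the current $\sT_n^p(V)$ is closed and normal. If $V$ is strongly extremal, then every closed current of order zero and bidimension $(p,p)$ with support contained in $\Log^{-1}(V)$ is a multiple of $\sT_n^p(V)$. In particular, $\sT_n^p(V)$ is strongly extremal.
\end{theorem}

\subsection{Measures as weights}

For a cell $Q$ and a basis $w_1,\dots,w_q$ of $H_Q\cap\ZZ^n$, put
$$
\xi_Q=w_1'\wedge w_1''\wedge\dots\wedge w_q'\wedge w_q''\qquad(\xi_Q=1\text{ if }q=0).
$$
A change of basis multiplies $\xi_Q$ by $(\pm1)^2$, so it depends only on $Q$. For a complex measure $\mu$ on $G$, define a current $T_P(\mu)$ of order zero by
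$$
\langle T_P(\mu),\omega\rangle=\int_{P\times G}\omega(\xi_P)\,d\lambda_P\,d\mu .
$$
It has bidimension $(p,p)$, because $H_P\oplus H_P$ is a complex subspace of $E$. We call $\mu$ \textbf{$H_P$-invariant} if it is invariant under translation by all $w\in H_P$. Equivalently, $\int\partial_wg\,d\mu=0$ for all $w\in H_P$ and $g\in C^\infty(G)$.

Setting $\tau_k=\exp(r_k+2\pi i s_k)$ parametrizes $\Delta_P$ by
$$
x=a+\sum_{k\le p}r_kw_k,\qquad \theta=\sum_{k\le n}s_kw_k ,
$$
and a $2p$-form $\omega$ pulls back to $\omega(\xi_P)\,dr_1\wedge ds_1\wedge\dots\wedge dr_p\wedge ds_p$. The map $(s_1,\dots,s_n)\mapsto\theta$ is an automorphism of $G$, so it preserves Haar measure. Therefore
\begin{equation}\label{haar}
\sT_n^p(V)=\sum_P T_P(m_P\,d\theta).
\end{equation}
In particular, $\sT_n^p(V)$ has order zero and support $\Log^{-1}(V)$.

The next two lemmas use the same identity. Write $\xi_P=e_1\wedge\dots\wedge e_{2p}$ for a basis $(e_k)$ of $H_P\oplus H_P$. For a smooth function $h$ and a constant real $(2p-1)$-form $\gamma$, expanding $dh\wedge\gamma$ gives
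\begin{equation}\label{identity}
d(h\gamma)(\xi_P)=\partial_uh,\qquad
u=\sum_{k=1}^{2p}(-1)^{k-1}\gamma(e_1\wedge\dots\wedge\widehat{e_k}\wedge\dots\wedge e_{2p})\,e_k .
\end{equation}
The first equality shows that $u$ depends only on $\gamma$ and $\xi_P$. The second shows that $u$ ranges over all of $H_P\oplus H_P$ as $\gamma$ varies.

\begin{lemma}\label{structure}
Every closed current $T$ of order zero and bidimension $(p,p)$ with support in $\Log^{-1}(V)$ has the form $\sum_PT_P(\mu_P)$, where each $\mu_P$ is an $H_P$-invariant complex measure on $G$.
\end{lemma}

\begin{proof}
The sets $Q^\circ\times G$ partition $\Log^{-1}(V)$. The space $\bigwedge^{2p}(H_Q\oplus H_Q)_\CC$ is zero if $\dim Q<p$, and is spanned by $\xi_Q$ if $\dim Q=p$. By Lemma \ref{tangent}, then, $T=\sum_P\xi_P\,\sigma_P$, where $\sigma_P$ is a scalar Radon measure carried by $P^\circ\times G$.

Fix $P$, and let $\varphi\in C_c^\infty(P^\circ)$ and $g\in C^\infty(G)$. Extend $\varphi$ to a test function on $\RR^n$ whose support meets no other cell. Closedness and \eqref{identity} give
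$$
\int\partial_u\big(\varphi(x)g(\theta)\big)\,d\sigma_P=0\qquad\text{for all }u\in H_P\oplus H_P .
$$
Taking $u=w'$, we see that the distribution $\varphi\mapsto\int\varphi g\,d\sigma_P$ has zero gradient on the connected set $P^\circ$. It therefore equals $c(g)\,\lambda_P$ for a constant $c(g)$. Fix $\varphi_0\in C_c^\infty(P^\circ)$ with $\int\varphi_0\,d\lambda_P=1$, and let $\mu_P$ be the image in $G$ of the finite measure $\varphi_0\sigma_P$. Then $c(g)=\int g\,d\mu_P$, so $\sigma_P=\lambda_P\otimes\mu_P$. Taking $u=w''$ and $\varphi=\varphi_0$ shows that $\mu_P$ is $H_P$-invariant.
\end{proof}

\begin{lemma}\label{boundary}
For each $P$, let $\mu_P$ be an $H_P$-invariant complex measure on $G$. Then $T=\sum_PT_P(\mu_P)$ is closed if and only if the family $(\mu_P(B))$ is balanced for every Borel set $B\subset G$.
\end{lemma}

\begin{proof}
Every test form of degree $2p-1$ is a sum of forms $h\gamma$ as in \eqref{identity}, with $h$ compactly supported. Fix $P$ and write $u=b'+c''$ with $b,c\in H_P$. By invariance, $\partial_{c''}h$ has $\mu_P$-integral zero for each $x$. For each $\theta$, the divergence theorem on the polyhedron $P$ gives
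$$
\int_P\partial_{b'}h\,d\lambda_P=-\sum_{W\prec P}b_W\int_Wh\,d\lambda_W,
\qquad\text{where } b\equiv b_W\,v_{P/W}\pmod{H_W}.
$$
Using the factorization $\xi_P=v_{P/W}'\wedge v_{P/W}''\wedge\xi_W$ in \eqref{identity}, we read off $b_W=\gamma(v_{P/W}''\wedge\xi_W)$. Summing over $P$,
$$
\langle T,d(h\gamma)\rangle=-\sum_W\ \sum_{P\succ W}\gamma(v_{P/W}''\wedge\xi_W)\int_{W\times G}h\,d\lambda_W\,d\mu_P .
$$
The measures $\lambda_W$ are non-zero and are carried by the disjoint sets $W^\circ$. So $T$ is closed if and only if, for each $W$, the vector-valued measure $\sum_{P\succ W}(v_{P/W}''\wedge\xi_W)\,\mu_P$ on $G$ is zero. Its value on $B$ is
$$
\Big(\sum_{P\succ W}\mu_P(B)\,v_{P/W}\Big)''\wedge\xi_W ,
$$
which vanishes exactly when the sum in parentheses lies in $(H_W)_\CC$.
\end{proof}

\subsection{Closedness and extremality}

\begin{proof}[Proof of Theorem \ref{main}]
The family $(m_P)$ is balanced, so $\sT_n^p(V)$ is closed by \eqref{haar} and Lemma \ref{boundary}. Being closed and of order zero, it is normal.

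Now let $V$ be strongly extremal, and let $T$ be a closed current of order zero and bidimension $(p,p)$ with support in $\Log^{-1}(V)$. Write $T=\sum_PT_P(\mu_P)$ as in Lemma \ref{structure}. For each Borel set $B$, the family $(\mu_P(B))$ is balanced by Lemma \ref{boundary}, and hence is a multiple of $(m_P)$ by Lemma \ref{comb}(a). Thus the measure
$$
\mu=\mu_P/m_P
$$
does not depend on $P$. It is invariant under every $H_P$, and so under all translations of $G$ by Lemma \ref{comb}(b). Therefore $\mu=\rho\,d\theta$ with $\rho=\mu(G)$, and $T=\rho\,\sT_n^p(V)$ by \eqref{haar}.
\end{proof}

The proof used Definition \ref{def-extremal} only through properties (a) and (b). These properties are also necessary, so we recover the criterion of Babaee and Huh.

\begin{corollary}[{cf.\ \cite[Theorem 2.12]{BH}}]\label{criterion}
The current $\sT_n^p(V)$ of a tropical $p$-cycle $V$ is strongly extremal if and only if $V$ has properties {\rm(a)} and {\rm(b)} of Lemma \ref{comb}.
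\end{corollary}

\begin{proof}
Sufficiency was just proved. If (a) fails, take a balanced family $(c_P)$ not proportional to $(m_P)$ and $t\ne0$ with all $m_P+tc_P\neq0$, and put $\mu_P=(m_P+tc_P)\,d\theta$. If (b) fails, take a non-zero $\nu\in\ZZ^n$ orthogonal to all the rational spaces $H_P$, and put $\mu_P=m_P\,(2+\cos2\pi\langle\nu,\theta\rangle)\,d\theta$. In both cases $\sum_PT_P(\mu_P)$ is closed by Lemma \ref{boundary}, has support $\Log^{-1}(V)$, and is not proportional to $\sT_n^p(V)$.
\end{proof}

\begin{remark}
The proofs apply unchanged to locally finite complexes with non-zero complex weights, the setting of \cite{BH}. With $\mu_P=c_P\,d\theta$, Lemma \ref{boundary} is the statement that $\sum_Pc_P\sT_P$ is closed if and only if $(c_P)$ is balanced \cite[Theorem 2.9]{BH}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} G. Alberti, A. Marchese: \textit{On the differentiability of Lipschitz functions with respect to measures in the Euclidean space}, Geom. Funct. Anal. \textbf{26} (2016), 1--66.

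\bibitem{Bab} F. Babaee: \textit{Complex tropical currents, extremality, and approximations}, \texttt{arXiv:1403.7456} (2014).

\bibitem{BH} F. Babaee, J. Huh: \textit{A tropical approach to a generalized Hodge conjecture for positive currents}, Duke Math. J. \textbf{166} (2017), 2749--2813, \texttt{arXiv:1502.00299}.

\bibitem{BGJK} J. I. Burgos Gil, W. Gubler, P. Jell, K. K\"unnemann: \textit{A comparison of positivity in complex and tropical toric geometry}, Math. Z. \textbf{299} (2021), \texttt{arXiv:2003.08644}.

\bibitem{DemEx} J.-P. Demailly: \textit{Courants positifs extr\^emaux et conjecture de Hodge}, Invent. Math. \textbf{69} (1982), 347--374.

\bibitem{Dembook} J.-P. Demailly: \textit{Complex analytic and differential geometry}, online book, Institut Fourier, 2012.

\bibitem{Fed} H. Federer: \textit{Geometric measure theory}, Springer, 1969.

\bibitem{Gubler} W. Gubler: \textit{Forms and currents on the analytification of an algebraic variety (after Chambert-Loir and Ducros)}, in Nonarchimedean and Tropical Geometry, Springer, 2016, \texttt{arXiv:1303.7364}.

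\bibitem{Lagerberg} A. Lagerberg: \textit{Super currents and tropical geometry}, Math. Z. \textbf{270} (2012), 1011--1050.

\bibitem{Lelong} P. Lelong: \textit{\'El\'ements extr\'emaux sur le c\^one des courants positifs ferm\'es}, S\'eminaire Pierre Lelong (Analyse) 1971--1972, Lecture Notes in Math. \textbf{332}, Springer, 1973, 112--131.

\end{thebibliography}

\end{document}
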